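\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{Global strong solutions and singularities of information geometric regularization beyond the unidimensional pressureless case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Information geometric regularization is an inviscid modification of the compressible Euler equations, designed to keep their solutions smooth. Cao and Sch\"afer proved that it does so in one dimension without pressure. This work extends their theorem to higher dimension and to gases with pressure, and shows where it fails. Without pressure, smooth radial solutions of any size are global in two dimensions, while in every dimension $d\ge3$ some of them form a vacuum in finite time. With pressure, small periodic solutions in one dimension are global for the isothermal law. For a strictly convex law, such as $\rho^\gamma$ with $\gamma>1$, every nonconstant small periodic solution develops an infinite gradient. In the original setting, we obtain uniqueness, the sharp H\"older threshold for the data, and the optimal rate of convergence to sticky particles.
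\end{abstract}

\noindent\textbf{Key words.} Compressible flow, information geometry, inviscid regularization, global regularity, blow-up, cavitation

\noindent\textbf{MSC codes.} 35Q35, 35B44, 35L65, 76N10

\section{Introduction}
\subsection{Background: The regularity problem for IGR}
\subsubsection*{Information geometric regularization (IGR)}
Compressive waves in an inviscid gas steepen into shocks. Cao and Sch\"afer \cite{CS23} proposed to counter this with a logarithmic barrier that keeps particle trajectories apart. For a barotropic gas with density $\rho$, velocity $u$ and pressure $P(\rho)$, their equations are
\begin{equation}\label{eq:igr}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\bigl(P(\rho)+\Sigma\bigr)=0,\\
\rho^{-1}\Sigma-\alpha\dv(\rho^{-1}\nabla\Sigma)=\alpha\bigl((\dv u)^2+\tr((Du)^2)\bigr).
\end{cases}
\end{equation}
Here $\alpha>0$, and $\Sigma$ is called the entropic pressure. IGR is used in very large simulations \cite{W25}, and the expected smoothness of its solutions motivates its use for computing sensitivities \cite{S26}.

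\subsubsection*{Rigorous results}
The only global theorem for the Cauchy problem that we know of is that of Cao and Sch\"afer \cite{CS24}. It concerns $P=0$ on an interval. Data $\rho_0\in C^{k+1}$, $u_0\in C^{k+2}$, $k\ge0$, give global solutions of the same regularity, which converge to the sticky particle solution as $\alpha\to0$. That paper leaves pressure, higher dimensions, uniqueness and convergence rates to future work. With pressure, Barham, Tran, Southworth and Sch\"afer \cite{BTSS26} construct traveling waves that are continuous but have an infinite slope at the sonic point. These waves are singular from the outset, so they do not decide whether smooth data can lose regularity.

\subsubsection*{Related equations}
In one dimension, \eqref{eq:igr} with $P=\rho^\gamma$ reduces to the wave equation $\rho_{tt}=c^2\rho_{mm}+\lambda cc'\rho_m^2$, $\lambda=2(\gamma-1)/(\gamma+1)$, with an added nonlocal source (Section~\ref{sec:pressure}). Without the source, this family has been studied in its own right. See \cite{GHZ96,Su22,Su26b} for singularities when $\lambda>0$, and \cite{Su26a} for global solutions when $\lambda=0$. We borrow the characteristic variables used there, and the Riccati argument of Lax \cite{Lax64}, which for the Euler equations gives blow-up of all small nonconstant periodic solutions (see also \cite{KM80}). Gradient blow-up is also known for Hamiltonian regularizations \cite{LPP19,GCJ22}. In IGR the nonlocal source is as large as the Riccati term, and it has to be treated at leading order.

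\subsection{This work: Pressure and higher dimensions}
\subsubsection*{Our contributions}
One would like the theorem of \cite{CS24} to hold in every dimension and for the usual pressure laws. We extend it in both directions, and disprove the general statement in both. The following results hold for every $\alpha>0$.
\begin{enumerate}
\item \emph{Radial flows without pressure are globally regular exactly when $d\le2$.} For $d\le2$, it suffices that $\rho_0$ and $\dv u_0$ are Lipschitz functions of $|x|^d$, of any size (Theorem~\ref{thm:global}). For $d\ge3$, some $C^\infty$ data form a vacuum in finite time. For $d\le2$ the same happens if Lipschitz is weakened to H\"older (Theorem~\ref{thm:cav}). In particular, the theorem of \cite{CS24}, which covers $C^1\times C^2$ data, fails in every dimension $d\ge2$.
\item \emph{With isothermal pressure, small periodic solutions in one dimension are global}, and they relax to a constant state (Theorem~\ref{thm:iso}).
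\item \emph{If $P''>0$, every nonconstant small periodic solution in one dimension blows up.} The velocity gradient becomes infinite, while $\rho$ and $u$ stay uniformly H\"older continuous (Theorem~\ref{thm:blow}). This covers all polytropic laws with $\gamma>1$.
\item Without pressure, classical solutions are unique in every dimension (Theorem~\ref{thm:unique}). For $d=1$ they converge to sticky particles at the optimal rate $\sqrt\alpha$ (Theorem~\ref{thm:rate}).
\end{enumerate}
We do not settle the case of large isothermal data, or that of smooth nonradial data for $d=2$.

\subsubsection*{Overview}
\textbf{In Section~\ref{sec:ode}} we write radial pressureless IGR as an ordinary differential equation in a Banach space. \textbf{In Section~\ref{sec:global}} we prove global existence for $d\le2$ and the convergence rate. \textbf{In Section~\ref{sec:cav}} we construct solutions that form a vacuum. \textbf{In Section~\ref{sec:pressure}} we treat flows with pressure, independently of the preceding sections. \textbf{In Section~\ref{sec:conclusion}} we list what remains open. We write $f\lesssim g$ for $f\le Cg$, $f\approx g$ for $f\lesssim g\lesssim f$, and $f^-=\max(-f,0)$. Each section specifies what its constants depend on.

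\section{Local theory without pressure}\label{sec:ode}
\subsection*{Overview}
In Sections~\ref{sec:ode}--\ref{sec:cav}, $P=0$. Section~\ref{sec:unique} identifies $\Sigma/\alpha$ as the second material derivative of the density and proves uniqueness. Section~\ref{sec:radial} uses this identity to construct radial solutions. Section~\ref{sec:first} integrates the momentum equation once in time.

\subsection{The entropic pressure and uniqueness}\label{sec:unique}
\begin{definition}
Let $\Omega\subset\R^d$ be smooth and bounded. A solution of \eqref{eq:igr} is \emph{classical} on $[0,T)$ if $\rho>0$, the functions $\rho,u,Du$ are $C^1$ on $\overline\Omega\times[0,T)$, the functions $\Sigma,\nabla\Sigma,\nabla^2\Sigma$ are continuous there, and $u\cdot n=0$ on $\partial\Omega$.
\end{definition}

Put $\theta=\dv u$ and $D_t=\partial_t+u\cdot\nabla$. The divergence of $D_tu=-\rho^{-1}\nabla\Sigma$ is $D_t\theta+\tr((Du)^2)=-\dv(\rho^{-1}\nabla\Sigma)$. With the elliptic equation and $D_t\rho=-\rho\theta$, this gives
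\begin{equation}\label{eq:key}
D_t\theta=\theta^2-\frac{\Sigma}{\alpha\rho},\qquad\text{that is,}\qquad \Sigma=\alpha D_t^2\rho .
\end{equation}

\begin{theorem}[Uniqueness]\label{thm:unique}
Two classical solutions with the same initial data coincide.
\end{theorem}
\begin{proof}
Let $\delta$ denote the difference of the two solutions, $D=\partial_t+u_1\cdot\nabla$, and $e=|\delta\rho|+|\delta u|+|\delta\theta|$. On compact time intervals, \eqref{eq:igr} and \eqref{eq:key} give
\[
D\delta\rho=O(e),\qquad \rho_1D\delta u+\nabla\delta\Sigma=O(e),\qquad \alpha\rho_1D\delta\theta+\delta\Sigma=O(e).
\]
Since $\delta u\cdot n=0$, we have $\int(\delta u\cdot\nabla\delta\Sigma+\delta\theta\,\delta\Sigma)\,dx=0$. Thus $Y=\int\rho_1(\delta\rho^2+|\delta u|^2+\alpha\,\delta\theta^2)\,dx$ satisfies $\dot Y\le CY$, so $Y=0$. Then $\delta\Sigma=0$ by \eqref{eq:key}.
\end{proof}

\subsection{Radial solutions}\label{sec:radial}
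From now on $\Omega$ is the ball of radius $b$ about the origin. For $d=1$ we take $\Omega=(0,b)$, which is the setting of \cite{CS24}. A flow is \emph{radial} if $\rho$ depends only on $|x|$ and $u$ is such a function times $x$. By Theorem~\ref{thm:unique}, classical solutions with radial data are radial.

We label particles by the enclosed mass $m=\int_0^{|x|}\rho\,r^{d-1}dr\in[0,\bar m]$, and dots denote time derivatives at fixed $m$. Given continuous functions $\rho>0$ and $w$ of $m$, set
\[
v=\frac1\rho,\quad V=\int_0^mv,\quad \Phi=(d\,V)^{1/d},\quad \theta=-vw,\quad Q=\int_0^mv\theta,\quad h=\frac{Q}{\Phi^d}.
\]
When $w=\dot\rho$, the function $\Phi$ is the radius of the particle, $\theta=\dv u$, $Q=\dot V$ and $h=\dot\Phi/\Phi$. The eigenvalues of $Du$ are $\theta-(d-1)h$ and, $d-1$ times, $h$. With
\[
f=\theta^2+(\theta-(d-1)h)^2+(d-1)h^2\ge0
\]
and $\sigma=\Sigma/\alpha$, a radial classical solution therefore solves
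\begin{equation}\label{eq:ode}
\dot\rho=w,\qquad \dot w=\sigma,
\end{equation}
where $\sigma$ is determined by the following problem with $F=vf$:
\begin{equation}\label{eq:ell}
v^2\sigma-\alpha(\Phi^{2d-2}\sigma_m)_m=F,\qquad \Phi^{2d-2}\sigma_m=0\ \text{ at }m=0,\bar m.
\end{equation}
The boundary condition is the momentum equation at the wall. To measure regularity, let $\xi=m$ for $d=1$ and $\xi=m^{2/d}$ for $d\ge2$.

\begin{lemma}\label{lem:ell}
For continuous $\rho>0$ and $F$, problem \eqref{eq:ell} has a unique continuous solution. It satisfies $\min\rho^2F\le\sigma\le\max\rho^2F$, and it is a locally Lipschitz function of $(\rho,F)$ in $C^0$. The solution map is continuous from $C^k\times C^k$ to $C^{k+1}$ in the variable $\xi$, for all $k\ge0$.
\end{lemma}
\begin{proof}
The average $\mathcal AF(m)=\int_0^1F(sm)\,ds$ is bounded on $C^k$ in the variable $\xi$, and $\Phi^d=d\,m\,\mathcal Av$. The equation and the condition at $m=0$ are equivalent to
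\[
\alpha\sigma_m=m^{2/d-1}(d\,\mathcal Av)^{2/d-2}\mathcal A(v^2\sigma-F).
\]
This is a Volterra equation with integrable kernel. For each value of $\sigma(0)$ it has one solution, locally Lipschitz in the data. For $F=0$ and $\sigma(0)=1$ the solution is at least $1$, so the remaining condition $\int_0^{\bar m}(v^2\sigma-F)=0$ determines $\sigma(0)$. The bounds are the maximum principle. The gain of one derivative follows because $m^{2/d-1}dm$ is a constant multiple of $d\xi$ for $d\ge2$, and equals $\xi\,d\xi$ for $d=1$.
\end{proof}

\begin{lemma}[Local existence and continuation]\label{lem:local}
Let the radial data have continuous $\rho_0>0$ and $\dv u_0$, with $u_0=0$ on $\partial\Omega$. Then \eqref{eq:ode} has a unique maximal solution in $C^1([0,T);C^0\times C^0)$. It satisfies
\begin{equation}\label{eq:mom}
\sigma\ge0,\qquad \ddot\Phi=-\alpha\Phi^{d-1}\sigma_m,\qquad \Phi(t,\bar m)=b .
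\end{equation}
If $T<\infty$, then one of $\rho$, $1/\rho$, $w$ is unbounded. If $\rho_0$ and $w_0$ are $C^k$ in $\xi$, $k\ge1$, then so are $\rho$ and $w$ on all of $[0,T)$, and the solution is classical.
\end{lemma}
\begin{proof}
Since $h=\mathcal A(v\theta)/(d\,\mathcal Av)$, Lemma~\ref{lem:ell} shows that $\sigma\ge0$ is a locally Lipschitz function of $(\rho,w)$, bounded whenever $\rho,1/\rho,w$ are. The Picard--Lindel\"of theorem gives existence, uniqueness and the continuation criterion. Next,
\[
\ddot v=2v\theta^2-v^2\sigma,\qquad v(2\theta^2-f)=(d-1)(\Phi^{d-2}\dot\Phi^2)_m .
\]
Integrating in $m$ and using \eqref{eq:ell} yields $\ddot V=-\alpha\Phi^{2d-2}\sigma_m+(d-1)\Phi^{d-2}\dot\Phi^2$. This is the momentum equation in \eqref{eq:mom}, and at $m=\bar m$ it gives $\ddot\Phi=0$.

As $\sigma$ is one derivative smoother than $(\rho,w)$, regularity propagates by induction on $k$. Finally, $\xi\mapsto\Phi$ for $d=1$, and $\xi\mapsto\Phi^2$ for $d\ge2$, are diffeomorphisms at least as smooth as $\rho$. Since $u=hx$ and $Du=hI+(\theta-d\,h)\,x\otimes x/|x|^2$, the solution is classical when $k\ge1$.
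\end{proof}

We call the solution of Lemma~\ref{lem:local} the \emph{strong radial solution}.

\subsection{Integrating the momentum equation}\label{sec:first}
Suppose that $\rho_0$ and $w_0$ are absolutely continuous in $m$, and define
\begin{equation}\label{eq:g}
g=\alpha w_m+\Phi^{1-d}\dot\Phi=\Phi^{2-2d}Q-\alpha(\rho^2Q_m)_m .
\end{equation}
By \eqref{eq:ode} and \eqref{eq:mom}, $\dot g=-(d-1)\Phi^{-d}\dot\Phi^2$. Therefore
\begin{gather}
g=g_0-J,\qquad J=(d-1)\int_0^t\Phi^{2-d}h^2\,ds\ge0,\label{eq:J}\\
\alpha\rho_m=\alpha(\rho_0)_m+tg_0-\int_0^t\bigl(J+\Phi^{2-d}h\bigr)\,ds.\label{eq:rhom}
\end{gather}
For $d=1$, the conservation of $g$ is the first order Lagrangian equation of \cite{CS24}. The difficulty for $d\ge2$ is the memory term $J$.

Since $Q$ vanishes at $m=0,\bar m$, the function $w=-\rho^2Q_m$ has a zero at each time. Moreover, \eqref{eq:g} has a maximum principle:
\begin{equation}\label{eq:mp}
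\begin{aligned}
\Phi^{2-2d}Q&\le\|g_0\|_\infty&&\text{at a positive maximum of }Q(t,\cdot),\\
\Phi^{2-2d}Q^-&\le\|g_0\|_\infty+J&&\text{at a negative minimum of }Q(t,\cdot).
\end{aligned}
\end{equation}
Indeed, otherwise $(\rho^2Q_m)_m$ would have the wrong strict sign almost everywhere near the extremum.

\section{Global solutions in one and two dimensions}\label{sec:global}
\subsection*{Overview}
Section~\ref{sec:apriori} bounds the density of two-dimensional flows from above and below. Section~\ref{sec:globalthm} deduces global existence, and Section~\ref{sec:rate} proves the convergence rate for $d=1$. Until Section~\ref{sec:rate}, $\rho_0$ and $w_0$ are Lipschitz in $m$, we work on $[0,T)$ with $T<\infty$, and constants depend on the data, $\alpha$ and $T$. For $d\le2$, the function $g_0$ is then bounded. We often use $V\in[0,b^d/d]$ as the space variable, for which $\partial_V\log\rho=\rho_m$.

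\subsection{Bounds on the density for $d=2$}\label{sec:apriori}
For $d=2$, equation \eqref{eq:rhom} reads
\begin{equation}\label{eq:rhom2}
\alpha\rho_m=\alpha(\rho_0)_m+tg_0-\log\frac{\Phi}{\Phi_0}-\int_0^t(t-s)h^2\,ds.
\end{equation}

\begin{lemma}\label{lem:harnack}
We have $\rho(t,m)\lesssim\rho(t,m')$ whenever $m'\le m$. Consequently $\rho(t,\bar m)\lesssim1$, $\rho\gtrsim\bar m-m$, and
\begin{equation}\label{eq:hardy}
\int h^2\,dm\lesssim\int\theta^2\,dm .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:rhom2}, $\alpha\,\partial_V\log\rho\le C+\log(b/\sqrt{2V})$. The right side is integrable in $V$, which proves the first claim. The next two follow from $\int_{V(m)}^{b^2/2}\rho\,dV=\bar m-m$. Since $2h=V^{-1}\int_0^V\theta\,dV'$, we also get $\sqrt\rho\,|h|\lesssim V^{-1}\int_0^V\sqrt\rho\,|\theta|\,dV'$. Hardy's inequality and $dm=\rho\,dV$ give \eqref{eq:hardy}.
\end{proof}

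\begin{lemma}\label{lem:upper}
The density is bounded above. In particular, $V\gtrsim m$.
\end{lemma}
\begin{proof}
Consider the virial functional
\[
\mathcal I(t)=\int\Bigl(\frac{\Phi^2}2-2\alpha\log\rho\Bigr)dm+\alpha b^2\rho(t,\bar m).
\]
By \eqref{eq:mom} and $(\Phi^2)_m=2v$, we have $\int\Phi\ddot\Phi\,dm=-\alpha b^2\sigma(t,\bar m)+2\alpha\int v\sigma\,dm$. Also $\partial_t^2\log\rho=v\sigma-\theta^2$. Hence
\[
\ddot{\mathcal I}=\int(\dot\Phi^2+2\alpha\theta^2)\,dm .
\]
Lemma~\ref{lem:harnack} and $-\int\log\rho\,dm\le\int v\,dm=b^2/2$ give $\mathcal I\le C$. Integrating twice in time and using \eqref{eq:hardy}, we obtain $\int_0^t(t-s)\int h^2\,dm\,ds\le C$. Now integrate \eqref{eq:rhom2} from $m$ to $\bar m$:
\[
\alpha\rho(t,m)\le\alpha\rho(t,\bar m)+C+\int\log\frac{b}{\Phi_0}\,dm+\int_0^t(t-s)\int h^2\,dm\,ds\le C.\qedhere
\]
\end{proof}

It remains to exclude a vacuum at the wall. This requires a bound on the volume flux $Q$.

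\begin{lemma}\label{lem:lower}
The functions $Q$ and $1/\rho$ are bounded.
\end{lemma}
\begin{proof}
By \eqref{eq:mp}, $Q\le C$. We claim that $h\le C_1$ for a constant $C_1>0$. On $[\bar m/2,\bar m]$ this follows from $h=Q/(2V)$ and $V\gtrsim m$. On $[0,\bar m/2]$ we have $\rho\gtrsim1$, and $w\ge w_0$ because $\sigma\ge0$. So $\theta\le C$ there, and $2h$ is an average of $\theta$.

Choose $t_0\in[0,T)$ with $e^{2C_1(T-t_0)}\le3/2$. For $t\ge t_0$, let $N(t)$ be the maximum of $Q^-$ over $[t_0,t]\times[0,\bar m]$. On this set,
\[
h^2\le C_1^2+N(t)\,\frac{C_1-h}{2V},\qquad 0\le\frac{C_1-h}{2V}\le\frac14\,\partial_s\frac{e^{2C_1(s-t_0)}}{V},
\]
where we used $\dot V=2hV$. Since $J(t_0,\cdot)$ is bounded, integration gives $J\le C+3N(t)/(8V)$ at time $t$. The second line of \eqref{eq:mp}, with $\Phi^2=2V$, then yields $\max Q^-(t,\cdot)\le C+\frac34N(t)$. As $N$ is nondecreasing, $N\le4C$.

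Thus $Q$ is bounded, and so is $h$ on $[\bar m/2,\bar m]$. By \eqref{eq:rhom2}, $\partial_V\log\rho$ is bounded on that interval. Since $\rho(t,\bar m/2)\gtrsim1$, it follows that $\rho\gtrsim1$ everywhere.
\end{proof}

\subsection{Global existence}\label{sec:globalthm}
\begin{theorem}[Global radial solutions]\label{thm:global}
Let $P=0$ and $d\in\{1,2\}$. Let the data be radial with $u_0=0$ on $\partial\Omega$, and let $\rho_0>0$ and $\dv u_0$ be Lipschitz functions of $|x|^d$. Then the strong radial solution is global. If $\rho_0$ and $\dv u_0$ are $C^k$ functions of $|x|^d$, $1\le k\le\infty$, then so are $\rho$ and $\dv u$ at all times, and the solution is the unique classical solution. In particular, smooth radial data have global smooth solutions.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, it suffices to bound $\rho$, $1/\rho$ and $w$ on $[0,T)$ for finite $T$.

For $d=1$, \eqref{eq:rhom} reads $\alpha\rho_m=\alpha(\rho_0)_m+tg_0-\Phi+\Phi_0$. So $\partial_V\log\rho$ is bounded, and since the mass is fixed, so are $\rho$ and $1/\rho$. By \eqref{eq:mp}, $Q$ is bounded, and hence so is $\alpha w_m=g_0-Q$. As $w$ has a zero, it is bounded.

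For $d=2$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} bound $\rho$ and $1/\rho$. Then $w\ge w_0$ gives $\theta\le C$. From \eqref{eq:mom} and $\dot\theta=\theta^2-v\sigma$ we obtain the energy law (compare \cite{BTSS25})
\[
\frac{d}{dt}\int(\dot\Phi^2+\alpha\theta^2)\,dm=2\alpha\int\theta^3\,dm\le C\int\theta^2\,dm .
\]
So $\int\theta^2\,dm$ is bounded, and by \eqref{eq:hardy} so is $\int h^2\,dm$. Therefore $\alpha w_m=g_0-J-h$ is bounded in $L^1$, and $w$ is bounded.
\end{proof}

\subsection{The rate of convergence for $d=1$}\label{sec:rate}
Normalize $\bar m=1$ and let $\|\cdot\|$ be the norm of $L^2(dm)$. Let $X_t$ be the $L^2$ projection of $Y_t=\Phi_0+tu_0$ onto the nondecreasing maps with values in $[0,b]$. This is the sticky particle flow \cite{NS09}, which \cite{CS24} identifies as the limit of $\Phi_t$. The upper bound below is an instance of the duality gap estimate for barrier methods \cite{NT08}.

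\begin{theorem}[Optimal rate]\label{thm:rate}
Let $d=1$, let the data be as in Theorem~\ref{thm:global}, and put $p_t=(\rho_0+tw_0)_m$. Then, for all $t\ge0$ and $\alpha>0$,
\[
\|\Phi_t-X_t\|\le\sqrt\alpha+\alpha\|p_t\|.
\]
There are smooth data for which $\|\Phi_1-X_1\|\gtrsim\sqrt\alpha$ as $\alpha\to0$.
\end{theorem}
\begin{proof}
Equation \eqref{eq:rhom} says that $\Phi-Y=\alpha(p-\rho_m)$. Put $e=\Phi-X$ and set $X(0)=0$, $X(1)=b$. The projection satisfies $\langle Y-X,e\rangle\le0$. Using $\rho\Phi_m=1$, we find
\[
\|e\|^2\le\langle\Phi-Y,e\rangle=\alpha\langle p,e\rangle+\alpha\int\rho\,d(\Phi-X)\le\alpha\|p\|\,\|e\|+\alpha ,
\]
which proves the upper bound.

For the lower bound, take $\rho_0=1/b$ and a smooth $u_0$ with $\partial_xu_0\ge-1$ and equality on an interval. At $t=1$ we have $X=Y$, and $X$ is constant on an interval of masses. Let $\chi\ge0$ be a nonzero test function supported there. Testing $e+\alpha\rho_m=\alpha p$ with $\chi e$ gives
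\[
\alpha\int\chi=\int\chi e^2-\alpha\int\chi pe-\int\chi_m\,\alpha\rho\,e .
\]
The same equation gives $\alpha\rho\le C\alpha+\|e\|$, because $\rho$ takes the value $1/b$. Hence $\alpha\lesssim\|e\|^2+\alpha\|e\|$, with a constant independent of $\alpha$.
\end{proof}

\section{Formation of vacuum}\label{sec:cav}
\subsection*{Overview}
A density $\rho\approx a+m^{\beta/d}$ occupies the volume $\int dm/\rho$, which stays finite as $a\to0$ exactly when $\beta<d$. The wall then cannot keep $a$ away from zero. Section~\ref{sec:data} sets up data with such a profile. Section~\ref{sec:speed} shows that the central density falls while the profile persists. Section~\ref{sec:cavthm} shows that the profile persists until the central density is zero. Throughout, $(d,\beta)$ is one of
\begin{equation}\label{eq:cases}
d=1,\ 0<\beta<1;\qquad d=2,\ 1<\beta<2;\qquad d\ge3,\ \beta=2 .
\end{equation}

\subsection{The data and the profile}\label{sec:data}
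Write $m=y^d/d$ with $y\in[0,1]$. Fix a smooth nonzero $g_0\ge0$ supported in $\frac12\le y\le\frac34$. For small $a_0>0$, set
\[
\rho_0=a_0+y^\beta ,
\]
and let $w_0$ solve \eqref{eq:ell} with $\rho=\rho_0$ and $F=-(\Phi_0^{2d-2}g_0)_m$. Integrating this equation shows that $Q_0(\bar m)=0$ and that $g_0$ is the initial value of \eqref{eq:g}.

The radius $b=\Phi_0(\bar m)$ lies between positive constants independent of $a_0$. The equations are invariant under $(x,u,\alpha)\mapsto(\Lambda x,\Lambda u,\Lambda^2\alpha)$, so only $\alpha/b^2$ matters, and we fix this ratio arbitrarily. Constants depend on $d,\beta,g_0$ and $\alpha/b^2$, but not on $a_0$ or $t$.

If $\beta=2$, then $\rho_0$ and $w_0$ are smooth in $\xi$, so the data are $C^\infty$. In all cases $\Phi_0/y$ is a smooth positive function of $y^\beta$, so $\rho_0$ is a smooth function of $|x|^\beta$. Moreover,
\[
\alpha\,\partial_yw_0=y^{d-1}g_0-y\,(\Phi_0/y)^{2-d}h_0
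\]
vanishes at $y=0$, and it is Lipschitz because $y\,\partial_yh_0$ is bounded. Thus $\rho_0$ and $\dv u_0$ lie in $C^\beta(\overline\Omega)$. Since $u_0$ is a gradient, Schauder's estimate gives $u_0\in C^{1+\beta}(\overline\Omega)$.

Let $a(t)=\rho(t,0)$ and $\ell=a+y^\beta$. Define
\begin{gather*}
z=\int_0^m\rho^{-2}\,dm',\qquad Z=z(\bar m),\qquad W=Z-z,\\
W_*=\int_y^1s^{d-1-2\beta}\,ds,\qquad \zeta(a)=\int_0^1\frac{s^{d-1}\,ds}{(a+s^\beta)^2}.
\end{gather*}
Fix $\kappa\in(0,1)$ so small that $\nu=2/\beta-2/d-\kappa>0$ and $\beta(1+\kappa)<d$. Our first bootstrap assumption is
\begin{equation}\label{eq:B1}
a\le1,\qquad |\rho-a-y^\beta|\le\tfrac12y^\beta .
\end{equation}
It implies $\frac12\ell\le\rho\le\frac32\ell$, $W\le4W_*$ and $Z\approx\zeta(a)$.

\begin{lemma}\label{lem:integrals}
Under \eqref{eq:B1},
\begin{gather}
\Phi^d\approx y^d/\ell,\qquad z\lesssim a^{\kappa-1}\ell^{-\kappa}\Phi^d,\qquad \int_0^a\zeta\lesssim a\,\zeta(a)\lesssim a^\kappa,\label{eq:I1}\\
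\int\Phi^{2-2d}\,\frac{zW_*}{Z}\,\ell^{-\kappa}\,dm\lesssim1 .\label{eq:I2}
\end{gather}
\end{lemma}
\begin{proof}
For $s\le y$ we have $(s/y)^\beta\ell(y)\le\ell(s)\le\ell(y)$. Hence
\begin{equation}\label{eq:power}
\int_0^ys^{d-1}\ell(s)^{-j}\,ds\approx y^d\ell(y)^{-j}\qquad\text{if }0<j<d/\beta .
\end{equation}
Taking $j=1$ gives the estimate for $\Phi$. Taking $j=1+\kappa$ and using $\ell^{-2}\le a^{\kappa-1}\ell^{-1-\kappa}$ gives the estimate for $z$, and at $y=1$ it gives $a\zeta(a)\lesssim a^\kappa$. Next, $\int_0^a\zeta=a\int_0^1s^{d-1-\beta}\ell(s)^{-1}ds$. Where $s^\beta\ge a$, we use $s^{-\beta}\le2/\ell(s)$. The remaining part of the last integral is $\lesssim a^{d/\beta-2}\lesssim\zeta(a)$. This proves \eqref{eq:I1}.

Let $\lambda=\max(2\beta-d,0)<2$. We claim that
\[
\frac{zW_*}{Z}\lesssim y^{d-\lambda}\,\ell^{\lambda/\beta-2}\log\frac ey .
\]
If $d>2\beta$, this follows from $W_*\lesssim1\lesssim Z$ and \eqref{eq:power} with $j=2$. If $d\le2\beta$, it follows from $W_*\lesssim y^{-\lambda}\log(e/y)$ and $z/Z\lesssim y^d\ell^{-d/\beta}$. The latter bound is trivial for $y^\beta\ge a$. For $y^\beta\le a$ it follows from $z\lesssim y^d/a^2$ and $Z\gtrsim a^{d/\beta-2}$.

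The integral in \eqref{eq:I2} is therefore at most a multiple of $\int_0^1y^{1-\lambda}\ell^{\lambda/\beta-2/d-\kappa}\log(e/y)\,dy$. As $y^\beta\le\ell\le2$, this integrand is $\lesssim(y^{1-\lambda}+y^{\beta\nu-1})\log(e/y)$, which is integrable.
\end{proof}

\subsection{The decay of the central density}\label{sec:speed}
Our second bootstrap assumption is that the memory term is small:
\begin{equation}\label{eq:B2}
\mathcal J:=\int W_*J\,dm\le\eta .
\end{equation}

\begin{lemma}\label{lem:speed}
There is a constant $\eta>0$ such that \eqref{eq:B1} and \eqref{eq:B2} imply $|Q|\lesssim z/Z$ and $-\dot a\gtrsim1/Z$.
\end{lemma}
\begin{proof}
In the variable $z\in[0,Z]$ we have $w=-Q_z$, and \eqref{eq:g} becomes
\[
-\alpha Q_{zz}+UQ=\rho^2g,\qquad Q(0)=Q(Z)=0,\qquad U=\rho^2\Phi^{2-2d}\ge0 .
\]
Comparison with the Green function of $-\alpha\partial_z^2$ gives, for $\eta\le1$,
\[
|Q|\le\frac{z}{\alpha Z}\int W|g|\,dm\lesssim\frac zZ .
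\]

Let $\chi$ be a positive solution of $\alpha\chi_{zz}=U\chi$ on $(0,Z)$ with $\chi(Z)=0$. The quotient $\omega=\chi/W$ satisfies $\alpha(W^2\omega_z)_z=W^2U\omega$, and $W^2\omega_z$ vanishes at $Z$. So $\omega$ is decreasing, and
\[
-\frac{\omega_z}{\omega}\le\frac1{\alpha W^2}\int_z^ZW^2U\,dz' .
\]
By Fubini's theorem and \eqref{eq:I2}, the integral of the right side over $(0,Z)$ is
\[
\frac1\alpha\int_0^ZU\,\frac{zW}{Z}\,dz=\frac1\alpha\int\Phi^{2-2d}\,\frac{zW}{Z}\,dm\le C_2 .
\]
We may thus normalize $\chi(0)=1$, and then $e^{-C_2}W/Z\le\chi\le W/Z$.

Multiply the equation for $Q$ by $\chi$ and integrate. The boundary term $\chi_zQ$ vanishes at $z=0$, because $Q=O(z)$ and $|z\chi_z|\le1-\chi$ by convexity. We obtain
\[
-\alpha\dot a=\alpha Q_z(0)=\int\chi\,(g_0-J)\,dm\ge\frac1Z\Bigl(e^{-C_2}\int Wg_0\,dm-4\eta\Bigr).
\]
Since $W\gtrsim1$ on the support of $g_0$, it suffices to take $\eta$ small.
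\end{proof}

\subsection{Closing the bootstrap}\label{sec:cavthm}
\begin{theorem}[Cavitation]\label{thm:cav}
Let $P=0$, let $\alpha,b>0$, and let $(d,\beta)$ satisfy \eqref{eq:cases}. There are radial data $0<\rho_0\in C^\beta(\overline\Omega)$, $u_0\in C^{1+\beta}(\overline\Omega)$, of class $C^\infty$ if $d\ge3$, whose strong radial solution has a finite maximal time $T$. The density stays bounded, and its value at the origin tends to zero as $t\to T$. No classical solution with these data, radial or not, exists beyond time $T$.
\end{theorem}
\begin{proof}
Assumptions \eqref{eq:B1} and \eqref{eq:B2} hold strictly at $t=0$. On compact subintervals of $[0,T)$ we have $w_y=O(y)$ and $\dot J=O(y^{2-d})$, so $\mathcal J$ and $\sup_y|\rho-a-y^\beta|/y^\beta$ are continuous in time. Consider an interval $[0,t]$ on which both assumptions hold.

By Lemma~\ref{lem:speed}, $a$ is decreasing and $ds\lesssim\zeta(a)\,|da|$. With \eqref{eq:I1}, this gives $t-s\lesssim a(s)\zeta(a(s))$, and in particular $t\lesssim a_0^\kappa$. Furthermore,
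\begin{equation}\label{eq:h}
|h|\lesssim\frac{z}{Z\Phi^d}\lesssim\frac{a^{\kappa-1}\ell^{-\kappa}}{\zeta(a)},\qquad |h|\,ds\lesssim a^{\kappa-1}\ell^{-\kappa}\,|da|,\qquad (t-s)\,|h(s)|\lesssim1 .
\end{equation}
To estimate $\mathcal J$, apply the first bound in \eqref{eq:h} to one factor of $h$ and the bound on $|h|\,ds$ to the other. Then \eqref{eq:I2} yields
\[
\mathcal J\lesssim\int_{a(t)}^{a_0}a^{\kappa-1}\int\Phi^{2-2d}\,\frac{zW_*}{Z}\,\ell^{-\kappa}\,dm\,da\lesssim a_0^\kappa .
\]
The last bound in \eqref{eq:h} gives $\int_0^tJ\,ds\lesssim\int_0^t\Phi^{2-d}|h|\,ds$. Hence, by \eqref{eq:rhom},
\[
|\rho_y-\beta y^{\beta-1}|\lesssim t\,y^{d-1}g_0+\int_{a(t)}^{a_0}y\,\ell^{1-2/d-\kappa}a^{\kappa-1}\,da\lesssim a_0^\kappa\,y^{\beta-1}.
\]
Here we used $\beta\le2$, which gives $y\,\ell^{1-2/d-\kappa}\le y^{\beta-1}\ell^\nu$.

For small $a_0$, both assumptions are strictly improved. They therefore hold on all of $[0,T)$, and $T\lesssim a_0^\kappa$. Suppose that $a$ had a positive limit. Then $\rho$, $1/\rho$ and $h$ would be bounded, and by \eqref{eq:g} so would $w_y$ and $w$. This contradicts Lemma~\ref{lem:local}, so $a\to0$. Finally, a classical solution is radial and solves \eqref{eq:ode}, so it cannot exist beyond $T$.
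\end{proof}

\begin{remark}[Geodesic incompleteness]
In \cite{CS23}, pressureless IGR arises as a geodesic equation on a manifold of diffeomorphisms, whose geometry is designed to be complete. By Theorem~\ref{thm:cav}, completeness fails for smooth diffeomorphisms when $d\ge3$, and for $C^2$ diffeomorphisms when $d=2$. The barrier is meant to keep the Jacobian determinant away from zero. In these examples the determinant tends to infinity.
\end{remark}

\section{Unidimensional flows with pressure}\label{sec:pressure}
\subsection*{Overview}
We now let $d=1$ and consider periodic solutions with a fixed period and mean density $\bar\rho$. This includes flows between two walls, by even reflection of $\rho$ and odd reflection of $u$. The pressure is smooth with $P'(\bar\rho)>0$. Section~\ref{sec:char} derives equations for the gradients along characteristics, and Section~\ref{sec:normal} brings them to a normal form. Section~\ref{sec:iso} deduces global existence for isothermal gases, and Section~\ref{sec:blow} deduces blow-up for convex pressure.

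We fix a compact interval $I\subset(0,\infty)$ with $\bar\rho$ in its interior, on which $P'>0$. Estimates are made while $\rho$ takes values in $I$. Constants depend only on $P$, $I$, $\bar\rho$, $\alpha$ and the period.

\subsection{Characteristic form}\label{sec:char}
The mass coordinate $m$ now ranges over a circle. With $v=1/\rho$ and $\sigma=\Sigma/\alpha$, system \eqref{eq:igr} reads
\begin{equation}\label{eq:psys}
v_t=u_m,\qquad u_t+\bigl(P(\rho)+\alpha\sigma\bigr)_m=0,\qquad v^2\sigma-\alpha\sigma_{mm}=2\rho_t^2/\rho^3 .
\end{equation}
Let $c=\rho\sqrt{P'}$ and $\partial_\pm=\partial_t\pm c\,\partial_m$.

\begin{lemma}\label{lem:lwp}
Data in $H^n$, $n\ge3$, with $\rho_0$ in the interior of $I$, have a unique maximal solution in $C([0,T);H^n)\cap C^1([0,T);H^{n-1})$. If $T<\infty$ and $\rho$ stays in $I$, then $(\rho_m,u_m)$ is unbounded.
\end{lemma}
\begin{proof}
The Riemann invariants $z_\pm=u\pm\int_{\bar\rho}^\rho c(\varrho)\varrho^{-2}d\varrho$ satisfy $\partial_\pm z_\pm=-\alpha\sigma_m$. The elliptic equation $\alpha\sigma_{mm}=v^2\sigma-2\rho u_m^2$ and the Moser product estimates give
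\[
\|\sigma_m\|_{H^n}\le C\|z_\pm\|_{H^n},\qquad \|\sigma_m-\sigma'_m\|_{H^1}\le C\|z_\pm-z'_\pm\|_{H^1}
\]
for any two states $z_\pm,z'_\pm$, with $C$ depending on their $C^1$ norms. So the source behaves as a term of order zero, and the classical argument for symmetric hyperbolic systems \cite[Theorems 2.1 and 2.2]{Maj84} applies. The linearized iteration is bounded in $H^n$ and contracts in $H^1$. Also, $\frac d{dt}\|z_\pm\|_{H^n}^2\le C\|z_\pm\|_{H^n}^2$ as long as the $C^1$ norm is bounded.
\end{proof}

Eliminating $u$ and $\sigma_{mm}$ from \eqref{eq:psys} gives the analogue of \eqref{eq:key},
\[
\rho_{tt}-c^2\rho_{mm}=\rho^2P''\rho_m^2+\sigma .
\]
Put $R=\partial_+\rho$, $S=\partial_-\rho$ and $k=P''/(4P')$. Since $c'/(2c)=k+1/(2\rho)$, we obtain
\[
\partial_-R=\sigma+(R-S)\Bigl(kR+\frac S{2\rho}\Bigr).
\]
Define
\[
\phi=(P')^{1/4}\rho^{-1/2},\qquad r=\phi R,\qquad s=\phi S,\qquad A=\frac k\phi,\qquad B=\frac1{2\rho\phi}.
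\]
Then $\phi'/\phi=k-1/(2\rho)$ and $c_m=(A+B)(r-s)$, and the equation for $R$ takes the three forms
\begin{align}
R_t-(cR)_m&=\sigma-\frac{(R-S)^2}{2\rho},\label{eq:Ra}\\
\partial_-r&=\phi\sigma+Ar^2-Bs^2,\label{eq:Rb}\\
\partial_-(\sqrt\rho\,r)&=\sqrt\rho\,\phi\Bigl(\sigma+kR^2+\frac{(R-S)S}{2\rho}\Bigr).\label{eq:Rc}
\end{align}
The equations for $S$ follow by the reflection $m\mapsto-m$. We measure compression, expansion and size by
\[
M=\max_m\max(r,s),\quad K=\max_m\max(-r,-s),\quad \eps=\max(K,M),\quad E_p=\int(|r|^p+|s|^p)\,dm .
\]
Conservation of $\int v\,dm$ gives $\int(r+s)/(\phi\rho^2)\,dm=0$. So $K,M\ge0$, and the positive and negative parts of $(r,s)$ have comparable integrals. Moreover, $\rho$ takes the value $\bar\rho$ at each time. Hence
\begin{equation}\label{eq:basic}
|\rho-\bar\rho|\lesssim E_1\lesssim\min(K,M),\qquad E_1^2\lesssim E_2\le\eps E_1\lesssim KM,\qquad 0\le\sigma\lesssim E_2 .
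\end{equation}
The last bounds follow by comparing the elliptic equation with one that has constant coefficients. In particular, $M=0$ only for constant states.

\subsection{A normal form}\label{sec:normal}
The term $-Bs^2$ in \eqref{eq:Rb} competes with the other two. We show that it cancels against the contribution of $s$ to $\sigma$, up to a derivative along the characteristic. This is a normal form in the spirit of \cite{Sha85}. Let $G$ be the periodic Green kernel of $1-\alpha\bar\rho^2\partial_m^2$, which is Lipschitz and strictly positive. Bars denote values at $\bar\rho$.

\begin{lemma}\label{lem:nf}
There are $C^1$ functions $\tilde r,\tilde s$ with $|\tilde r-r|+|\tilde s-s|\lesssim E_2$ and
\[
\partial_-\tilde r=Ar^2+\bar B\,G*r^2+O(\eps E_2),\qquad \partial_+\tilde s=As^2+\bar B\,G*s^2+O(\eps E_2).
\]
No smallness of $\eps$ is required.
\end{lemma}
\begin{proof}
By \eqref{eq:basic}, replacing a coefficient by its value at $\bar\rho$ inside or in front of a quadratic convolution costs $O(E_1E_2)=O(\eps E_2)$. The elliptic equation reads
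\[
\sigma-\alpha\bar\rho^2\sigma_{mm}=\frac{\bar\rho^2(R+S)^2}{2\rho^3}+(1-\bar\rho^2v^2)\sigma ,
\]
so that
\begin{equation}\label{eq:nf0}
\phi\sigma=\bar B\,G*(r+s)^2+O(\eps E_2).
\end{equation}

Let $H=Bs^2/(2c)$. The equation for $s$ gives $\|H_t+(cH)_m\|_{L^1}\lesssim\eps E_2$. The kernel $\Gamma=-\alpha\bar\rho^2G'$ is bounded, and $\Gamma'=\delta_0-G$. So $N_1=\Gamma*H$ is $O(E_2)$ and satisfies
\begin{equation}\label{eq:nf1}
\begin{aligned}
\partial_-N_1&=-2cH+G*(cH)+c\,G*H+O(\eps E_2)\\
&=-Bs^2+\bar B\,G*s^2+O(\eps E_2).
\end{aligned}
\end{equation}

Let $Y=(\rho-\bar\rho)R$, so that $\|Y\|_{L^1}\lesssim E_1^2$. By \eqref{eq:Ra}, $Y_t-(cY)_m=RS+O(E_1E_2)$ in $L^1$. Also $G'*(cY)-c\,G'*Y=O(E_1^3)$. So $N_2=G*Y$ is $O(E_2)$ and satisfies
\begin{equation}\label{eq:nf2}
\partial_-N_2=\bar\phi^{-2}\,G*(rs)+O(\eps E_2).
\end{equation}
Set $\tilde r=r-N_1-2\bar B\bar\phi^2N_2$ and combine \eqref{eq:Rb} with \eqref{eq:nf0}--\eqref{eq:nf2}. The function $\tilde s$ is obtained by reflection.
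\end{proof}

\subsection{Isothermal pressure}\label{sec:iso}
For affine $P$ we have $A=0$. The remaining term $\bar B\,G*r^2$ raises the minimum of $\tilde r$, and this can only go on by a bounded amount.

\begin{theorem}[Global isothermal solutions]\label{thm:iso}
Let $P$ be affine near $\bar\rho$, with $P'>0$. There is $\eps_0>0$ such that all periodic data in $H^n$, $3\le n\le\infty$, with mean density $\bar\rho$ and $\|(\partial_x\rho_0,\partial_xu_0)\|_\infty\le\eps_0$ have a global solution in $H^n$. It satisfies
\[
\sup_{t\ge0}\|(\rho_x,u_x)\|_\infty+\int_0^\infty\|(\rho_x,u_x)\|_{L^2}^2\,dt\lesssim\|(\partial_x\rho_0,\partial_xu_0)\|_\infty ,
\]
and $\|(\rho_x,u_x)\|_{L^2}\to0$ as $t\to\infty$.
\end{theorem}
\begin{proof}
Choose $I$ so that $A=0$ on $I$. Suppose that $\eps\le\eps_1$ on $[0,t]$, for a small constant $\eps_1$. By \eqref{eq:basic}, $\rho$ then stays in the interior of $I$. Integrate Lemma~\ref{lem:nf} along the characteristics that end at the minima of $\tilde r(t)$ and $\tilde s(t)$, and add:
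\[
\min\tilde r(t)+\min\tilde s(t)\ge-C\eps(0)+(\bar B\min G-C\eps_1)\int_0^tE_2 .
\]
The left side is at most $CE_2(t)$, because $r+s$ has a zero. For small $\eps_1$ we conclude that $\int_0^tE_2\lesssim\eps(0)+E_2(t)$. Since $|\partial_-\tilde r|+|\partial_+\tilde s|\lesssim E_2$, it follows that
\[
\eps(t)\lesssim\eps(0)+E_2(t)+\int_0^tE_2\lesssim\eps(0)+\eps(t)^2 .
\]
After decreasing $\eps_1$, this gives $\eps(t)\lesssim\eps(0)$. If $\eps_0$ is small, $\eps$ therefore never reaches $\eps_1$, and Lemma~\ref{lem:lwp} shows that $T=\infty$. Finally, $E_2$ is integrable in time and $|\dot E_2|\lesssim\eps E_2$ by \eqref{eq:Rb}, so $E_2\to0$.
\end{proof}

\subsection{Convex pressure}\label{sec:blow}
Let $P''(\bar\rho)>0$, and choose $I$ so that $A>0$ on $I$. Fix $q\in(1,2)$ with $(q-1)A<B$ on $I$. The next estimate keeps the density in $I$ while the gradient grows.

\begin{lemma}\label{lem:Lq}
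The quantity $\mathcal E=\int c^{-1/2}(|r|^q+|s|^q)\,dm\approx E_q$ satisfies $\dot{\mathcal E}\le C(K+E_q^{1/q})\,\mathcal E$.
\end{lemma}
\begin{proof}
From \eqref{eq:Rb} we obtain the following identity, in which the weight $c^{-1/2}$ has removed the term $|r|^qs$:
\[
\frac d{dt}\int c^{-1/2}|r|^q\,dm=\int c^{-1/2}\Bigl(\bigl((q-1)A-B\bigr)|r|^qr+q|r|^{q-2}r\,(\phi\sigma-Bs^2)\Bigr)dm .
\]
Add the identity for $s$ and use $\sigma\lesssim E_2$. For some $c_1>0$,
\[
\dot{\mathcal E}\le-c_1E_{q+1}+CKE_q+C\int\bigl((r^-)^{q-1}s^2+(s^-)^{q-1}r^2\bigr)dm+CE_2E_q^{1-1/q}.
\]
By Young's inequality, the third term is at most $\frac{c_1}2E_{q+1}+CKE_q$. By H\"older's inequality, $E_2\le E_{q+1}^{2-q}E_q^{q-1}$. So the fourth term is at most $\frac{c_1}2E_{q+1}+CE_q^{1+1/q}$.
\end{proof}

We next show that blow-up occurs once compression dominates expansion. Below, maxima over $m$ of $C^1$ functions are locally Lipschitz in time. For almost every $t$, their derivative equals the derivative along the characteristic at a maximizer.

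\begin{lemma}\label{lem:end}
There is $\delta\in(0,1)$ with the following property. Suppose that at some time $t_1<T$ we have $\rho\in I$, $M_1:=M(t_1)\in(0,1]$ and $K(t_1)\le\delta M_1$. Then $T-t_1\lesssim1/M_1$. On $[t_1,T)$ the density stays in $I$ and $E_q\lesssim1$, and $\min u_x\to-\infty$ as $t\to T$.
\end{lemma}
\begin{proof}
For a small constant $\eta\le\frac12$, consider an interval $[t_1,t]$ on which
\begin{equation}\label{eq:B3}
\rho\in I,\qquad K\le\eta M,\qquad E_q\le\delta^{1/2}M_1^q .
\end{equation}
By \eqref{eq:basic}, $E_q(t_1)\lesssim\delta M_1^q$. So for small $\delta$ these conditions hold strictly at $t_1$.

\emph{Growth of the compression.} Let $\mu=\max_m\sqrt\rho\,\max(r,s)\approx M$, and suppose by symmetry that it is attained by $\sqrt\rho\,r$. At the maximizer, $R\approx M$ and $R\ge S\ge-CK$, so $(R-S)S\ge-CKM$. By \eqref{eq:Rc} and $\sigma\ge0$, we can fix $\eta$ so that $\dot\mu\gtrsim\mu^2$. Using $\mu$ as the variable of integration gives
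\begin{equation}\label{eq:Mint}
M\gtrsim M_1,\qquad t-t_1\lesssim\frac1{M_1},\qquad \int_{t_1}^tM^{2-q}\lesssim M_1^{1-q},\qquad \int_{t_1}^tM^{3-q}\lesssim M(t)^{2-q}.
\end{equation}

\emph{Control of the expansion.} We have $\eps=M$ and $E_2\le\delta^{1/2}M_1^qM^{2-q}$. Lemma~\ref{lem:nf} shows that $\partial_-\tilde r$ and $\partial_+\tilde s$ are at least $-CME_2$. With \eqref{eq:Mint}, it follows that
\[
K(t)\le\delta M_1+C\delta^{1/2}M_1^qM(t)^{2-q}.
\]
Since $M_1\le1$ and $M\gtrsim M_1$, we get $K\lesssim\delta^{1/2}M$. Also $\int_{t_1}^t(K+E_q^{1/q})\lesssim1$, again by \eqref{eq:Mint}.

\emph{Conclusion.} Lemma~\ref{lem:Lq} now gives $E_q\lesssim\delta M_1^q$, and then $|\rho-\bar\rho|\lesssim E_1\lesssim\delta^{1/q}$. For small $\delta$, all three conditions in \eqref{eq:B3} are strictly improved. They thus hold on $[t_1,T)$, and $T-t_1\lesssim1/M_1$. By Lemma~\ref{lem:lwp}, the increasing function $\mu$ is unbounded. At a point where $M$ is attained, $-2\rho\phi\,u_x=r+s\ge M/2$.
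\end{proof}

\begin{theorem}[Blow-up of all small solutions]\label{thm:blow}
Let $P'(\bar\rho)>0$ and $P''(\bar\rho)>0$. There are $\eps_0>0$ and $q>1$ such that the following holds for all nonconstant periodic data in $H^3$ with mean density $\bar\rho$ and $\|(\partial_x\rho_0,\partial_xu_0)\|_\infty\le\eps_0$. The maximal time is finite, with
\[
T\lesssim\Bigl(\max_x\bigl(\sqrt{P'(\rho_0)}\,|\partial_x\rho_0|-\rho_0\,\partial_xu_0\bigr)\Bigr)^{-1},
\]
and $\min_xu_x\to-\infty$ as $t\to T$. On $[0,T)$, the density stays in $I$, and $\rho$ and $u$ are bounded in $W^{1,q}$.
\end{theorem}
\begin{proof}
The maximum in the statement is comparable to $M(0)$, which is positive. If $K(0)\le\delta M(0)$, we apply Lemma~\ref{lem:end} with $t_1=0$. Otherwise, consider the maximal initial interval on which $K>\delta M$ and $\eps<\eps_1$, where $\eps_1\ll\delta$ is a constant.

Define $\tilde M$ and $\tilde K$ like $M$ and $K$, but from $\tilde r,\tilde s$. By \eqref{eq:basic}, $E_2\lesssim\eps_1\min(K,M)$. So $\tilde M\approx M$ and $\tilde K\approx K$, and at a point where $\tilde K$ is attained, the corresponding $r$ or $s$ is at most $-\tilde K/2$. Lemma~\ref{lem:nf} and $E_2\lesssim KM$ give, for some $c_2>0$,
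\[
\frac{d\tilde K}{dt}\le-2c_2\tilde K^2+C\eps_1KM\le-c_2\tilde K^2,\qquad \frac{d\tilde M}{dt}\ge-C\eps KM\ge-C\delta^{-1}\tilde K^2\tilde M .
\]
The first inequality yields $K\lesssim\min(\eps(0),1/t)$ and $\int\tilde K^2\,dt\lesssim\eps(0)$. Hence, for small $\eps_0$, the bound $\eps\le K/\delta$ keeps $\eps$ below $\eps_1/2$, and the solution continues by Lemma~\ref{lem:lwp}. The second inequality then yields $M\gtrsim M(0)$.

It follows that the interval ends at a time $t_1\lesssim1/M(0)$ at which $K=\delta M$ and $M(0)\lesssim M(t_1)\le1$. Lemma~\ref{lem:end} completes the proof. The bound on $u$ itself follows from that on $E_q$, because $\int u\,dm$ is conserved.
\end{proof}

\begin{remark}
The data in Theorem~\ref{thm:blow} can be analytic and arbitrarily close to a constant state in every $C^k$ norm. Viewed as plane waves, the solutions are also singular solutions of \eqref{eq:igr} in every dimension. The $W^{1,q}$ bound shows that no jump has formed at time $T$. This is consistent with the continuous profiles of infinite slope found in \cite{BTSS26}.
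\end{remark}

\section{Summary, conclusion, and outlook}\label{sec:conclusion}
The global regularity found in \cite{CS24} extends to radial pressureless flows in the plane and to small isothermal flows on the circle. It fails for pressureless flows in three or more dimensions, where a vacuum can form. It also fails for strictly convex pressure, where even the weakest waves steepen until their slope is infinite. In both counterexamples the density stays bounded, so the barrier does prevent the concentration of mass.

Our results do not cover smooth nonradial pressureless flows in two dimensions, large isothermal flows, or concave pressure laws. The smallness thresholds of Section~\ref{sec:pressure} depend on $\alpha$, so the limit $\alpha\to0$ with pressure also remains open. For polytropic gases, Theorem~\ref{thm:blow} shows that any global theory must allow infinite gradients. A natural next question is whether continuous weak solutions exist beyond the blow-up time.

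\end{document}
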